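# Light cone SLE on a quantum wedge, one bubble at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kavvadias and Miller proved that an $\mathrm{SLE}_\kappa(\rho)$ in the light cone regime cuts a wedge of weight $\rho+2$ out of an independent quantum wedge of weight $\rho+4$, that the unexplored surface is stationary in quantum natural time, and that the boundary lengths form a stable Lévy process. We give a simpler proof for the full range of parameters. It rests on one Gaussian computation: in a stationary capacity zipper, at the instant a bubble closes, the bubble and the unexplored surface are an independent bead and wedge.

## 1. The theorem and what is new

Throughout, $\kappa\in(0,4)$ and $\max(\kappa/2-4,\,-2-\kappa/2)<\rho<-2$. Put
$$\gamma=\sqrt\kappa,\quad Q=\frac2\gamma+\frac\gamma2,\quad \alpha=1-\frac{2(\rho+2)}\kappa,\quad \delta=2-\alpha,$$
$$p=\frac{\rho+4}2,\quad \mu=\frac{\gamma\alpha}2,\quad \beta=\mu+\frac\gamma2 .$$
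The hypothesis on $\rho$ says that $1<\alpha<\min(2,4/\kappa)$. Hence $\delta,p\in(0,1)$ and $\beta<Q$. Also $2p/\gamma=Q-\mu$.

For a field $h$ and a curve $\eta$ with centered Loewner maps $f_t$, write
$$h_t=h\circ f_t^{-1}+Q\log|(f_t^{-1})'|.$$
Call the components of $\mathbb H\setminus\eta$ to the right of $\eta$ *bubbles*.

**Theorem** ([KM, Theorems 1.1 and 1.3]). *Let $(\mathbb H,h,0,\infty)$ be a quantum wedge of weight $\rho+4$, and let $\eta$ be an independent $\mathrm{SLE}_\kappa(\rho)$ with force point $0_+$.*

*(i) The bubbles, in the order in which they are cut off, form a quantum wedge of weight $\rho+2$.*

*(ii) Let $\mathfrak q_u$ be the capacity time at which the local time of the Bessel process encoding this wedge reaches $u$. For each $u>0$, the pair $(h_{\mathfrak q_u},f_{\mathfrak q_u}(\eta))$ has the law of $(h,\eta)$ as a curve-decorated quantum surface.*

*(iii) Let $L_u$ be the quantum length of the left outer boundary of $\eta[0,\mathfrak q_u]$, minus that of the swallowed part of $\mathbb R_-$. Define $R_u$ likewise on the right. Then $(L,R)$ is a strictly $\alpha$-stable Lévy process. The coordinates jump simultaneously, $L$ upward and $R$ downward. If $\rho=\kappa-4$ and $\kappa\in(4/3,2)$, the jumps of $(L,-R)$ are $(tv,t(1-v))$, where the time $u$ and the pair $(t,v)$ form a Poisson process of intensity $c\,du\;t^{-4/\kappa}dt\;1_{[0,1]}(v)\,dv$.*

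As usual, $(L_u,R_u)$ is defined almost surely for each $u$, and (iii) refers to its càdlàg modification.

**The previous proof.** The only proof we know is that of Kavvadias and Miller. It adapts the argument of Duplantier, Miller and Sheffield for $\rho>-2$ [DMS, Section 6], which builds on Sheffield's quantum zipper [She]. It has four stages.

1. The reverse SLE/GFF coupling is extended using Bessel processes with jumps.
2. The law of an excursion of $\eta$ is identified using counterflow lines and a resampling characterization.
3. This law and the reversibility of $\mathrm{SLE}_\kappa(\rho_1;\rho_2)$ give asymptotic independence of partially zipped bubbles.
4. The local time measure is constructed and perturbed. One zooms in at a typical point and proves a tail triviality statement.

**The new proof.** We look from the closing time of a bubble rather than from a typical point of local time. Proposition 4 computes this view exactly. Passing from one large bubble to the next then gives (i) and (ii). This replaces stages 2–4, and a short Itô lemma replaces the jump approximation in stage 1. These parts use no welding theorem and no reversibility of SLE. Imaginary geometry enters only through the description (B) below of the curve itself.

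In [KM], independence of the increments of $(L,R)$ is inferred from (ii). By itself, (ii) gives only stationarity of the increments. We therefore prove (iii) separately, by showing that $(L,R)$ is the compensated sum of the side lengths of the bubbles. No result of [KM] or of [DMS, Sections 5–6] is used.

**Borrowed ideas.** The martingale in Proposition 3 is that of [She, DMS]. Running the zipper with an infinite measure on the additive constant follows Ang [Ang]. Averaging over embeddings follows Ang, Holden and Sun [AHS2]. Shifting to the next point is a classical device of Palm theory [Mec]. The integral $J$ in Section 6 is a screening integral in the sense of [DF].

## 2. Standard inputs

We say "law" also for infinite measures. Test functions are smooth and compactly supported in $\mathbb H$, and the *mass* of $\phi$ is $\int\phi$. Fix a test function $\sigma$ of mass 1. Put
$$G(z,z')=-\log|z-z'|-\log|z-\bar z'|,\qquad G\phi=\int G(\cdot,z')\,\phi(dz').$$
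We use the Markov property and the Cameron–Martin theorem for the free boundary GFF [BP], and the following facts.

**(A) Bessel processes** [RY, Chapter XI]. Under $P_x$, let $X$ be $\gamma$ times a $\delta$-dimensional Bessel process, with $X_0=x$. Let $I_t=\mathrm{P.V.}\int_0^t ds/X_s$. For a Brownian motion $B$,
$$X_t=x+(\rho+2)I_t-\gamma B_t,\qquad d(X_t^2)=\kappa\delta\,dt-2\gamma X_t\,dB_t. \tag{1}$$
The increment $I_t-I_s$ is determined by the occupation measure of $X$ on $[s,t]$. The process $X$ is reversible for $x^{\delta-1}dx$ and is locally Hölder of every order below $1/2$. From its first zero $T_0$ onward, its zero set is the closed range of an $\alpha/2$-stable subordinator.

$\mathrm{SLE}_\kappa(\rho)$ with force point $x$ is driven by $x+2I-X$. In centered coordinates its force point is $X_t$.

**(B) The curve** [MS, Theorems 1.1–1.2 and Section 3]. The curve is continuous, and its bubbles $b$ correspond to the excursion intervals $(o_b,t_b)$ of $X$. For $o_b<t<t_b$, the set $f_t(\eta[t,t_b])$ is a simple arc in $\mathbb H$ from $0$ to a point of $(X_t,\infty)$, and $f_t(b)$ is the Jordan domain below it. Its marked points are $X_t$, the *opening point*, and the end of the arc, the *closing point*. If $x>0$, the interval $[0,T_0)$ also gives a bubble.

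We also write $b$ for the doubly marked quantum surface. The *state* at time $t$ is $\omega_t=(h_t,X_{t+\cdot})$. Its second entry encodes the remaining curve.

**(C) Wedges** [DMS, Section 4]. A field on $\mathcal S=\mathbb R\times(0,\pi)$ is the sum of its vertical averages $A_s$ and a lateral part. In both surfaces below, the lateral part is independent of $A$ and is *standard*, meaning that of a free boundary GFF. Also $A_s\to-\infty$ as $s\to-\infty$.

- In the wedge of weight $\rho+4$, after first hitting any level $a$, the process $A$ evolves as $a+B_{2s}+(Q-\beta)s$. In particular, this surface is invariant in law under adding constants.
- The wedge of weight $\rho+2$ is a Poisson process of beads $(u(b),b)$ with intensity $du\otimes\mathsf M$, where $u(b)$ is the Bessel local time. Under $\mathsf M$, the process $A$ hits $a$ with mass $e^{-\mu a}$, and then evolves as $a+B_{2s}-\mu s$. The measure $\mathsf M$ is invariant under the reflections of the strip.

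These are the Bessel definitions, rewritten by applying $\frac2\gamma\log$ and changing time. We have fixed the immaterial constant in the local time.

**(D) Quantum length**, used only for (iii). The boundary measure $\nu_h$ is nonatomic and conformally covariant. For a GFF, bounded intervals have finite moments of every order $q\in(0,4/\kappa)$ [BP]. The two sides of an independent $\mathrm{SLE}_\kappa$ have the same quantum length [She, Theorem 1.8]. By local absolute continuity, so do the two sides of the arcs in (B).

Each side length $\ell_L,\ell_R$ of a bead has $\mathsf M$-law $c\,t^{-1-\alpha}dt$ [AHS1, Lemma 2.16, with weight $\kappa-2-\rho$]. If $\rho=\kappa-4$, the bead is a quantum disk whose two marked points are independent samples from boundary length [DMS, Proposition A.8].

## 3. A stationary zipper

Let $h^\circ$ be the free boundary GFF with average zero on the unit semicircle. Its covariance is $G(z,z')+2\log|z|_++2\log|z'|_+$, where $|z|_+=\max(|z|,1)$. For $x\ge0$ put
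$$m_x=\tfrac2\gamma\big(\log|\cdot|-p\log|\cdot-x|\big),\qquad k_x=h^\circ+m_x-2\mu\log|\cdot|_+ .$$
Let $\Lambda_x$ be the law of $k_x+c$, where $c$ has law $e^{-\mu c}dc$. Let $\Gamma(m)$ be the law of $h^\circ+m+c$, where $c$ has law $dc$. Finally, put
$$Z_x(\phi)=\exp\big((m_x,\phi)+\tfrac12(G\phi,\phi)\big).$$

Suppose $\phi$ is a test function, or a compactly supported measure of finite energy, of mass $\mu$. The terms $\log|\cdot|_+$ then cancel in the Cameron–Martin formula, which gives
$$E\,e^{(k_x,\phi)}=Z_x(\phi),\qquad e^{(h,\phi)}\Lambda_x(dh)=Z_x(\phi)\,\Gamma(m_x+G\phi)(dh). \tag{2}$$

**Lemma 1.** *Let $k$ be a random field, $D$ a real random variable, and $\lambda\in\mathbb R$. Suppose $E[De^{(k,\phi)}]$ converges absolutely for all test functions of mass $\lambda$. Then these numbers determine $\int e^{-\lambda c}E[D\,F(k+c)]\,dc$ for every bounded $F$ supported where $(\cdot,\sigma)$ is bounded.*

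*Proof.* Replace $c$ by $c-(k,\sigma)$. The integral then depends only on the law of $k-(k,\sigma)$ weighted by $De^{\lambda(k,\sigma)}$. This finite signed measure has Laplace transform $\phi\mapsto E[De^{(k,\,\phi+(\lambda-\int\phi)\sigma)}]$. ∎

Let $\tilde X$ have law $P_x$, with associated $I$ and $B$ as in (1). Its *reverse flow* is
$$V=x-2I,\qquad W=V-\tilde X=\gamma B-2pI,\qquad \partial_tg_t=-\frac2{g_t-W_t},\quad g_0(z)=z.$$
Although $W$ and $V$ are not semimartingales, Itô's formula holds under a boundary condition.

**Lemma 2.** *Let $F(t,w,v)$ be adapted, $C^1$ in $t$ and $C^2$ in $(w,v)$, with jointly continuous derivatives. If $(p\partial_w+\partial_v)F=0$ when $w=v$, then*
$$dF(t,W_t,V_t)=\gamma\,\partial_wF\,dB_t+\Big(\partial_tF+\frac\kappa2\partial_w^2F-\frac{2(p\partial_w+\partial_v)F}{V_t-W_t}\Big)dt .$$

*Proof.* Use the coordinates $w-pv$ and $x=v-w$. The first evolves as $\gamma B$, and the hypothesis says that $\partial_xF=O(x)$. Replace the second by $X^\varepsilon=(\tilde X^2+\varepsilon)^{1/2}$. By (1), this is a semimartingale with bounded diffusion coefficient and drift $O(1/X^\varepsilon)$.

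All integrands in the ordinary Itô formula are therefore locally bounded, uniformly in $\varepsilon$. They converge to the stated ones whenever $\tilde X_t>0$, hence for almost every $t$. Let $\varepsilon\to0$. ∎

Define a measure on states by
$$\mathsf C=\int_0^\infty x^{\delta-1}\,\Lambda_x\otimes P_x\,dx .$$

**Proposition 3.** *Fix $T$ and a stopping time $\tau\le T$ of $\tilde X_t=X_{T-t}$. Under $\mathsf C$, given $\tau$ and $(X_t)_{t\ge T-\tau}$, the field $h_{T-\tau}$ has law $\Lambda_{X_{T-\tau}}$. In particular, $\omega_T$ has law $\mathsf C$.*

*Proof.* Condition on $(X_t)_{t\ge T}$. By (A), $\tilde X$ has law $P_{X_T}$, and its reverse flow satisfies $f_{T-t}\circ f_T^{-1}=g_t-W_t$. By the strong Markov property it suffices to treat $\tau=0$.

For a test function $\phi$, let $\phi_t$ be its pushforward under $g_t-W_t$. Then
$$(h_T,\phi)=(h_{T-t},\phi_t)+Q(\log|g_t'|,\phi).$$
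Given $X$, the field $h_0$ has law $\Lambda_{\tilde X_T}$. By (2) and Lemma 1 with $D=1$ and $\lambda=\mu$, it suffices to show that
$$\mathcal Z_t=Z_{\tilde X_t}(\phi_t)\,e^{Q(\log|g_t'|,\phi)}$$
is a martingale. We show this for $\phi$ of any mass.

Apply Lemma 2 to
$$F=\tfrac2\gamma\big(\log(g_t-w)-p\log(g_t-v)\big)+Q\log g_t'.$$
Here
$$(p\partial_w+\partial_v)F=\frac{2p}{\gamma}\,\frac{v-w}{(g_t-w)(g_t-v)}.$$
The terms in the drift containing $g_t-v$ cancel. What remains is $(2Q-4/\gamma-\gamma)(g_t-W_t)^{-2}=0$. Thus $dF=-2(g_t-W_t)^{-1}dB_t$. The Loewner equation also gives
$$\partial_tG(g_t(z),g_t(z'))=-\operatorname{Re}\frac2{g_t(z)-W_t}\,\operatorname{Re}\frac2{g_t(z')-W_t}.$$
Together these yield
$$d\mathcal Z_t=-\xi_t\mathcal Z_t\,dB_t,\qquad \xi_t=\Big(\operatorname{Re}\frac2{g_t-W_t},\phi\Big). \tag{3}$$
Since $\operatorname{Im}g_t$ increases, $\xi$ is bounded. So $\mathcal Z$ is an $L^2$ martingale. ∎

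## 4. One bubble

Put $\overline{\mathsf W}=\Gamma(-\beta\log|\cdot|)\otimes P_0$.

**Proposition 4.** *There is $c_*\in(0,\infty)$ such that, for every measurable $F\ge0$,*
$$\mathsf C\Big[\sum_bF(t_b,b,\omega_{t_b})\Big]=c_*\int_0^\infty(\mathsf M\otimes\overline{\mathsf W})[F(t,\cdot,\cdot)]\,dt .$$

*Proof.* Let $\Pi[F]=\mathsf C[\sum_{t_b\le1}F(b,\omega_{t_b})]$. By stationarity it suffices to show that $\Pi=c_*\mathsf M\otimes\overline{\mathsf W}$. The strong Markov property of $X$ supplies the factor $P_0$, so we consider only $b$ and $h_{t_b}$.

**Step 1: look just before the bubble closes.** At a time $t\in(o_b,t_b)$, let $\psi:\mathcal S\to f_t(b)$ be the conformal map taking $-\infty$ to the closing point, $+\infty$ to the opening point, and $-1$ to the tip $0$. This embeds $b$ in $\mathcal S$. The horizontal sides of $\{\operatorname{Re}z>-1\}$ are mapped into $\mathbb R$. Step 2 will show that $A_s\to-\infty$ as $s\to+\infty$.

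Fix $a\in\mathbb R$ and $N,K>0$. Let $s_*$ be the last visit of $A$ to $a$. We test $\Pi$ against products $\Psi(b)H(h_{t_b})$ of the following $[0,1]$-valued functions.

- $\Psi$ vanishes unless $A$ hits $a$. It depends only on the field on $\{\operatorname{Re}z>s_*-N\}$, translated by $-s_*$.
- $H$ is a continuous function of finitely many pairings with test functions. It vanishes unless $|(h,\sigma)|\le K$.

As $a,N,K$ vary, these products determine $\Pi$.

The value $\Psi(b)$ does not depend on $t$, but $s_*$ does. As $t\uparrow t_b$, the tip approaches the closing point, so $s_*\to+\infty$.

At each time $j/n\in[0,1)$, record $\Psi H$ for the current bubble if it closes within time $1/n$ and has $s_*>N$. Each term of the sum defining $\Pi[\Psi H]$ is recorded at most once, and each nonzero term is recorded for all large $n$. Put $r=n^{-1/2}$. Fatou's lemma, stationarity and Brownian scaling give
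$$\begin{aligned}\Pi[\Psi H]&=\lim_{r\to0}r^{-2}\,\mathsf C[\Psi H;\ T_0\le r^2,\ s_*>N]\\ &=\lim_{r\to0}\int_0^\infty x^{\delta-1}E_x\Big[1_{T_0\le1}\;r^{-\alpha}\Lambda_{rx}[\Psi H;\ s_*>N]\Big]dx.\end{aligned} \tag{4}$$
Here $\Psi H$ refers to the first bubble. In the last expression, the field is cut by the rescaled curve $r\eta$.

**Step 2: compute for a fixed curve.** Fix $x$ and $\eta$. By Schwarz reflection, $\psi(z)=x+\chi(e^{-z})$ for $\operatorname{Re}z>-1$. The function $\chi$ is univalent on the disk of radius $e$, is real on the real axis, and vanishes at $0$.

Put $d=|\chi'(0)|$ and $\mathcal S_+=\mathcal S\cap\{\operatorname{Re}z>0\}$. Let $\theta$ be the image under $\psi$ of the uniform probability measure on $[0,i\pi]$. Averages over this segment become averages over the unit circle, so the mean value property gives
$$(\log|\cdot|,\theta)=\log x,\qquad(\log|\cdot-x|,\theta)=\log d,\qquad A_0=(h,\theta)+Q\log d,$$
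$$G\theta=-2\log|\cdot-x|\quad\text{off }\psi(\mathcal S_+).$$
Since $2p/\gamma=Q-\mu$, we get $Z_x(\mu\theta)=x^\alpha d^{-\mu Q}$. Thus (2) becomes
$$e^{\mu A_0}\Lambda_x=x^\alpha\,\Gamma(m_x+\mu G\theta). \tag{5}$$
The prefactor does not depend on the curve. This is why we do not need the law of an SLE excursion.

Condition on the field outside $\psi(\mathcal S_+)$. This determines $A_0$ and $h_{T_0}$. Inside, $m_x+\mu G\theta$ is harmonic with Neumann conditions on $\mathbb R$, apart from the singularity $-(Q-\mu)\log|\cdot-x|$. In the strip this singularity has slope $Q-\mu$, while $Q\log|\psi'|$ has slope $-Q$. By the Markov property, the field on $\mathcal S_+$ consists of two independent parts:

- the averages $A_s=A_0+B_{2s}-\mu s$;
- the lateral part of a GFF that is zero on $[0,i\pi]$ and free elsewhere, plus a harmonic function $\mathfrak g=O(e^{-\operatorname{Re}z})$ determined by the conditioning.

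Set
$$\Phi(A_0,\mathfrak g)=e^{-\mu A_0}\,E[\Psi;\ s_*>N\mid\text{outside}].$$
The probability of hitting $a$ is at most $e^{\mu(A_0-a)}$, so $\Phi\le e^{-\mu a}$. Moreover, for fixed $\mathfrak g$,
$$\Phi(A_0,\mathfrak g)\longrightarrow\mathsf M[\Psi]\qquad\text{as }A_0\to-\infty. \tag{6}$$
Indeed, by (C), $e^{-\mu A_0}$ times the law of $(A_s)_{s\ge0}$ is exactly the $\mathsf M$-law of the averages after they first hit $A_0$. On the finite-mass event that they reach $a$, the time from this first hit to $s_*$ tends to infinity.

It remains to compare the lateral parts far to the right. A standard lateral part has the same decomposition as above, with another decaying harmonic function. Cut off the difference of the two harmonic functions so that it vanishes to the left of $s-1$ and is unchanged to the right of $s$. Its Dirichlet energy tends to zero as $s\to\infty$. By Cameron–Martin, so does the total variation distance between the two lateral parts on $\{\operatorname{Re}z>s\}$. This proves (6).

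**Step 3: shrink the curve.** Let $\theta_r$ be $\theta$ dilated by $r$. By (5),
$$r^{-\alpha}\Lambda_{rx}[\Psi H;\ s_*>N]=x^\alpha\,\Gamma(m_{rx}+\mu G\theta_r)\big[H(h_{T_0})\,\Phi(A_0,\mathfrak g)\big]. \tag{7}$$
Under this $\Gamma$-measure, $(h_{T_0},\sigma)$ has Lebesgue law and is independent of the field modulo constants. So (7) is at most $2Ke^{-\mu a}x^\alpha$. As $r\to0$:

- the map that removes the bubble tends to the identity, and $m_{rx}+\mu G\theta_r\to-\beta\log|\cdot|$ away from $0$;
- the law of $\mathfrak g$ does not change, by scale invariance of the GFF modulo constants;
- $A_0-(h_{T_0},\sigma)$ is Gaussian, with mean $(Q-\beta)\log r+O(1)$ and variance $O(\log(1/r))$.

Since $\beta<Q$, the last variable tends to $-\infty$ in probability. By (6), the expression (7) tends to $x^\alpha\,\mathsf M[\Psi]\,\overline{\mathsf W}[H]$. Dominated convergence in (4) finishes the proof, with
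$$c_*=\int_0^\infty x\,P_x(T_0\le1)\,dx .$$
This is finite because $P_x(T_0\le1)$ has a Gaussian tail in $x$. ∎

## 5. Proof of (i) and (ii)

Let $\mathsf W$ be the law of the curve-decorated wedge in the theorem, embedded so that $A$ first hits $0$ at $s=0$. Dilations of $\mathbb H$ act on states by change of coordinates.

**Lemma 5.** *Up to a constant factor, $\overline{\mathsf W}$ is the law of a sample of $\mathsf W$ dilated by an independent factor of law $d\lambda/\lambda$.*

*Proof.* In the strip, $\Gamma(-\beta\log|\cdot|)$ has a standard lateral part and averages $c+B_{2s}+(Q-\beta)s$, with $B$ two-sided and $c$ Lebesgue. This measure is translation invariant. It is therefore the product of Lebesgue measure for the first zero of $A$ and a measure for the recentered field.

The latter has finite mass, bounded by the expected range of $A$ on $[0,1]$. By the strong Markov property it satisfies the description in (C). Finally, $P_0$ is scale invariant. ∎

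We will use the following consequence twice.

**(∗)** *Let $S$ map a state to a pair consisting of a mark and a state. Suppose $S$ commutes with dilations, which act trivially on marks. If $S_*\overline{\mathsf W}\le\mathsf P\otimes\overline{\mathsf W}$ for a probability measure $\mathsf P$, then equality holds, and $S_*\mathsf W=\mathsf P\otimes\mathsf W$ modulo dilation.*

Indeed, by Lemma 5 and invariance of $d\lambda/\lambda$, each side is the same constant times the product of a probability measure and $d\lambda/\lambda$. An inequality between probability measures is an equality.

**The next big bubble.** Fix $a$ and call a bubble *big* if $\sup A>a$. Then $\mathsf M(\text{big})=e^{-\mu a}$.

By Proposition 4, $\mathsf C$-almost everywhere only finitely many big bubbles satisfy $t_b\le T$ and $|(h_{t_b},\sigma)|\le K$. Since $t\mapsto(h_t,\sigma)$ is continuous, the closing times of big bubbles are locally finite. This remains true after any closing time, so by Proposition 4 it holds under $\overline{\mathsf W}$, and hence under $\mathsf W$.

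The $\mathsf W$-probability that a big bubble exists does not depend on $a$, by invariance under adding constants. It tends to 1 as $a\to-\infty$, so it equals 1.

We may therefore let $\tau(\omega)$ be the closing time of the first big bubble $b$, and put $S(\omega)=(b,\omega_\tau)$. Each big bubble is the successor of at most one big bubble. Hence, for $F\ge0$,
$$\sum_{b\text{ big}}1\{T<t_b+\tau(\omega_{t_b})\le T+1\}\,F(S\omega_{t_b})\ \le\sum_{b\text{ big}}1\{T<t_b\le T+1\}\,F(b,\omega_{t_b}).$$
Integrating under $\mathsf C$ and using Proposition 4 gives
$$\mathsf M(\text{big})\;\overline{\mathsf W}[F\circ S;\ \tau\le T]\le(\mathsf M\otimes\overline{\mathsf W})[F;\ \text{big}].$$
Let $T\to\infty$ and apply (∗). We obtain
$$S_*\mathsf W=\mathsf M(\,\cdot\mid\text{big})\otimes\mathsf W\qquad\text{modulo dilation}. \tag{8}$$

**Proof of (i).** Iterating (8), the big bubbles are i.i.d. with law $\mathsf M(\cdot\mid\text{big})$. The same is true of the big beads of a Poisson process of intensity $du\otimes\mathsf M$. The sequence for one threshold determines those for all higher thresholds. Letting $a\to-\infty$, the two ordered collections therefore have the same law. The law of large numbers recovers the labels:
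$$u(b)=\lim_{a\to-\infty}e^{\mu a}\,\#\{\text{big bubbles before }b\}.\qquad ∎$$

**Proof of (ii).** Fix $u$. Almost surely no label equals $u$, and
$$\mathfrak q_u=\sup\{t_b:u(b)<u\}=\inf\{t_b:u(b)>u\}.$$
To see that the last two times agree, note that no bubble closes strictly between them. The zero set of $X$ is nowhere dense, so a nonempty interval between them would lie in one excursion. Its bubble would have the smallest label above $u$, whereas the labels are dense.

Let $t(a)$ be the closing time of big bubble number $\lceil ue^{-\mu a}\rceil$. Its label tends to $u$ as $a\to-\infty$ through the integers. Hence $t(a)\to\mathfrak q_u$ and $\omega_{t(a)}\to\omega_{\mathfrak q_u}$, in the sense of distributions for the field and locally uniformly for $X$.

Under $\overline{\mathsf W}$, each $\omega_{t(a)}$ has law $\overline{\mathsf W}$, by (8). Fatou's lemma, applied to nonnegative continuous cylinder functions, shows that the law of $\omega_{\mathfrak q_u}$ is at most $\overline{\mathsf W}$. Apply (∗) with a trivial mark. ∎

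## 6. Proof of (iii)

Work first under $\mathsf C$. Choose a side, left or right, and take $y\in\mathbb R$ far out on that side. Define
$$\mathcal L_t=\int_{X_t}^{f_t(y)}\operatorname{sgn}(z)\,\nu_{h_t}(dz),\qquad Y_t=\mathcal L_t-\mathcal L_0 .$$
The integral is oriented. It equals $\nu_{h_t}[X_t,f_t(y)]$ on the right and $\nu_{h_t}[f_t(y),0]-\nu_{h_t}[0,X_t]$ on the left. Its increments do not depend on $y$ until $y$ is swallowed.

We evaluate $Y$ at rational times and at ends of excursions. At these times, Propositions 3 and 4 show that the field is independent of the remaining curve given $X_t$, so (D) applies.

Put $\ell=\ell_L$ on the left and $\ell=-\ell_R$ on the right. Then
$$Y\text{ is constant on }[o_b,t_b),\qquad Y_{t_b}=Y_{o_b}+\ell(b). \tag{9}$$
On the right this is immediate. On the left it holds because the two sides of the arc being drawn have equal length.

Let $\bar\ell_\varepsilon=\mathsf M[\ell\mid|\ell|>\varepsilon]$, which is $O(\varepsilon)$, and put
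$$Y^\varepsilon_t=\sum_{t_b\le t}\big(\ell(b)-\bar\ell_\varepsilon\big)1_{|\ell(b)|>\varepsilon}.$$

**Proposition 6.** *For each rational $T$, $\mathsf C$-almost everywhere, $Y_T^\varepsilon\to Y_T$ along $\varepsilon=2^{-n}$.*

*Proof.* Condition $\mathsf C$ on $\{X_T\le K,\ |(h_T,\sigma)|\le K\}$, for arbitrary $K$. This gives a probability measure, with expectation $\mathbb E$. Use the filtration $\mathcal F_t$ generated by $\omega_{T-t}$.

Under $\overline{\mathsf W}$, each $(h_t,\sigma)$ has Lebesgue law. Proposition 4 therefore gives
$$\mathbb E\sum_{t_b\le T}F(b)=C\,\mathsf M[F],\qquad C<\infty. \tag{10}$$
The product form in Proposition 4 also shows that $Y^\varepsilon_{T-t}-Y^\varepsilon_T$ is a martingale, since its summands have $\mathsf M$-integral zero. We show that $Y$ is also a backward local martingale, and then compute the quadratic variation of the difference.

**Step 1: the martingale property.** Use the reverse flow of Proposition 3. Stop it at the time $\tau\le T$ when $W$ or $V$ first leaves $[-n,n]$. Choose $y_0$ on the given side so far out that $y_t=g_t(y_0)$ stays outside $[-n-1,n+1]$ until $\tau$. Use $y_t-W_t$ as the upper limit in $\mathcal L_{T-t}$.

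Let $\phi$ have mass $\mu-\gamma/2$. Apply (2) to $\phi$ plus $\gamma/2$ times a shrinking semicircle average. This gives the first moment formula
$$E\big[e^{(k_x,\phi)}\nu_{k_x}(dz)\big]=Z_x(\phi)\,|z|\,|z-x|^{-p}e^{\gamma G\phi(z)/2}\,dz .$$
Thus, if the field at time $T-t$ is $k_{\tilde X_t}$, the mean of $\mathcal L_{T-t}e^{(h_T,\phi)}$ given the flow is $\mathcal Z_tJ(t,W_t,V_t)$, where
$$J(t,w,v)=\int_v^{y_t}(z-w)|z-v|^{-p}U_t(z)\,dz,\qquad U_t(z)=e^{\frac\gamma2(G(z,g_t(\cdot)),\phi)} .$$

Put $J_0=\int_v^{y_t}|z-v|^{-p}U_t(z)\,dz$. Both integrals are smooth in $v$, as one sees by translating $z$ by $v$. Writing $z-w=(z-v)+(v-w)$ gives
$$\partial_wJ=-J_0,\qquad(p\partial_w+\partial_v)J=(v-w)\,\partial_vJ_0,$$
where
$$\partial_vJ_0=-|y_t-v|^{-p}U_t(y_t)+\int_v^{y_t}|z-v|^{-p}U_t'(z)\,dz .$$
The Loewner equation gives $(y_t-W_t)\dot y_t=-2$ and $(z-W_t)\partial_tU_t=2U_t'-\gamma\xi_tU_t$. Hence $\partial_tJ=2\partial_vJ_0-\gamma\xi_tJ_0$ at $w=W_t$. Lemma 2 now yields
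$$dJ=-\gamma J_0\,(dB_t+\xi_t\,dt).$$
By (3), $\mathcal ZJ$ has no drift. Since $J$ is bounded up to $\tau$, the stopped product is a martingale.

Adding $c$ to the field multiplies lengths by $e^{\gamma c/2}$. Proposition 3 and Lemma 1, with $\lambda=\mu-\gamma/2$, therefore give
$$\mathbb E[\mathcal L_{T-(t\wedge\tau)}\mid\mathcal F_0]=\mathcal L_T.$$
Integrability follows from the same first moment formula, with $|z-w|$ in place of $z-w$. Restarting the flow at time $s$ gives the martingale identity given $\mathcal F_s$.

Take right limits along the rationals and let $n\to\infty$. We obtain a càdlàg local martingale for the usual augmentation of $(\mathcal F_t)$. By (9), it equals $Y_{T-t}-Y_T$ inside excursions.

**Step 2: the gaps contribute no quadratic variation.** Call an excursion *long* if its duration $d_b$ within $[0,T]$ exceeds $r$. Call the intervals between consecutive long excursions *gaps*. We claim that almost surely
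$$\sum_{\text{gaps}}(\Delta Y)^2\longrightarrow0\qquad\text{as }r\to0. \tag{11}$$

Fix $q$ with $\alpha<q<\min(2,4/\kappa)$. Since $m_0=(\mu-\gamma/2)\log|\cdot|$ and $\mu>\gamma/2$, scaling of the GFF and (D) give, for $d\le1$,
$$\Lambda_0\big[\nu_h[-d,d]^q;\ |(h,\sigma)|\le K'\big]\le C_{K'}\,d^{\alpha'},$$
where
$$\alpha'=q\Big(1+\frac{\kappa\alpha}4\Big)-\frac{\kappa q^2}4=\alpha+\frac\kappa4(q-\alpha)\Big(\frac4\kappa-q\Big)>\alpha .$$
Integrating out the additive constant here only shifts the GFF by a bounded function.

Choose $\zeta<1/2$ with $\zeta\alpha'>\alpha/2$, and put $N_b=\nu_{h_{o_b}}[-d_b^\zeta,d_b^\zeta]$. The times $T-o_b$ are ends of excursions of $\tilde X$, so they can be enumerated by stopping times. By Proposition 3, given the excursion, $h_{o_b}$ has law $\Lambda_0$. By (A), $\sum_b d_b^{\zeta\alpha'}$ has finite mean. Since $(h_t,\sigma)$ is bounded on $[0,T]$, it follows that $\sum_bN_b^q<\infty$ almost surely. Together with (10), this gives
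$$\sum_b\big(N_b^2+\ell_L(b)^2\big)<\infty . \tag{12}$$

Every time interval of length $2r$ contains a zero-free interval longer than $r$ with conditional probability bounded below. By Borel–Cantelli, all gaps have length $O(r\log(1/r))$.

A Loewner hull grown for time $t$, by a driving function of oscillation $D$, has size $O(\sqrt t+D)$. So does the image of its boundary [Law, Sections 3.4 and 4.1]. By (1), our driving function is Hölder of every order below $1/2$. Consequently, apart from finitely many $b$ not depending on $r$, each long $b$ has the following two properties.

- The boundary created in the gap before $b$ lies in $[-d_b^\zeta,d_b^\zeta]$ at time $o_b$. Its length is at most $N_b$.
- The boundary swallowed in the gap after $b$ comes from this same interval or from the arc of $b$. Its length is at most $N_b+\ell_L(b)$.

For every fixed $b$, both lengths tend to zero with $r$, because they are masses of intervals shrinking to a point. On a gap, $|\Delta Y|$ is at most the length created plus the length swallowed. So (11) follows from (12) by dominated convergence.

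**Step 3: conclusion.** Partition $[0,T]$ by the stopping times at which the age of the current excursion of $\tilde X$ is a positive multiple of $r$. The mesh tends to zero, so sums of squared increments converge in probability to the quadratic variation [Pro, Theorem II.22].

For small $r$, every bubble with $|\ell|>\varepsilon$ is long. By (9) and (11), the backward local martingale associated with $Y-Y^\varepsilon$ has total quadratic variation
$$\sum_{t_b\le T}\Big(\ell(b)^2\,1_{|\ell(b)|\le\varepsilon}+\bar\ell_\varepsilon^{\,2}\,1_{|\ell(b)|>\varepsilon}\Big).$$
By (10) and (D), this has mean $O(\varepsilon^{2-\alpha})$. Hence $\mathbb E(Y_T-Y_T^\varepsilon)^2=O(\varepsilon^{2-\alpha})$, and Borel–Cantelli finishes the proof. ∎

**Proof of (iii).** By (9), the convergence in Proposition 6 extends to all closing times, and hence to increments between closing times. Proposition 4 and Lemma 5 transfer it to the wedge. Under $\mathsf W$, almost surely, $Y_{t_b}=\lim Y^\varepsilon_{t_b}$ for every $b$.

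By (i), the compensated Poisson sum
$$\Xi_u=\lim_{\varepsilon\to0}\Big(\sum_{u(b)\le u}\ell(b)1_{|\ell(b)|>\varepsilon}-u\,\mathsf M[\ell;\ |\ell|>\varepsilon]\Big)$$
converges locally uniformly. Replacing its compensator by $\bar\ell_\varepsilon$ times the number of summands changes it by a martingale of variance $O(u\varepsilon^{2-\alpha})$. By Doob's inequality and Borel–Cantelli, the limit along $\varepsilon=2^{-n}$ is unchanged. Thus
$$Y_{t_b}=\Xi_{u(b)}\qquad\text{for every }b.$$

Fix $u$. By (ii), the same identity applies to $\omega_{\mathfrak q_u}$. It gives $Y_{t_b}-Y_{\mathfrak q_u}=\Xi_{u(b)}-\Xi_u$ whenever $u(b)>u$. Subtracting, $Y_{\mathfrak q_u}=\Xi_u$ almost surely. Since $X_0=X_{\mathfrak q_u}=0$, the left side is $L_u$ or $R_u$, according to the side chosen.

So $(L,R)$ is the compensated sum of the Poisson jumps $(\ell_L(b),-\ell_R(b))$. In particular, it is a Lévy process. Both side lengths are positive, which gives the signs and the simultaneity of the jumps.

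By (C), raising the fields in an event by $c$ multiplies its $\mathsf M$-mass by $e^{-\mu c}$, while lengths are multiplied by $e^{\gamma c/2}$. The Lévy measure is therefore homogeneous of degree $-2\mu/\gamma=-\alpha$. The compensated sum has mean zero, so it is strictly $\alpha$-stable.

If $\rho=\kappa-4$, then $1+\alpha=4/\kappa$. The total length $\ell_L+\ell_R$ has intensity $c\,t^{-4/\kappa}dt$, and by (D) it is split uniformly between the two sides. ∎
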